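\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lip}{\mathcal{W}^{1,\infty}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The optimal Sobolev range for Maxwell interface problems]{The optimal Sobolev range for quasilinear Maxwell equations with conservative interface conditions}
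\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35L60, 35Q61, 35R25}
\keywords{Nonlinear Maxwell system, interface conditions, local wellposedness, norm inflation, nonexistence, surface waves}

\begin{document}
\begin{abstract}
We show that the quasilinear Maxwell system with interfaces is locally wellposed in piecewise $H^s$ for every real $s>5/2$, with a blow-up criterion in the Lipschitz norm, and that this range is optimal. For each $s\in(3/2,5/2]$ we prove norm inflation and nonexistence for small, compatible, charge-free data at a flat interface between the vacuum and a homogeneous anisotropic medium. The illposedness is caused by a family of surface waves which travel without dispersion.
\end{abstract}
\maketitle

\section{Introduction}

Electromagnetic fields in a composite medium satisfy the Maxwell equations in each component and are coupled through the interfaces. Let a domain $G\subseteq\R^3$ be the disjoint union of subdomains $G_\pm$ and the interface $\Sigma=\partial G_-$. Put $u=(\bE,\bH)$ and $Mu=(-\curl\bH,\curl\bE)$. An instantaneous material law $(\bD,\bB)=\theta(x,u)$ with $\chi=\partial_u\theta$ and a conductivity $\sigma$ lead to the problem
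\begin{equation}\label{P}
\left\{\begin{aligned}
\cN(u):=\chi(x,u)\partial_tu+Mu+\sigma(x,u)u&=f &&\text{in } G_\pm,\\
Bu&=g &&\text{on }\Gamma:=\Sigma\cup\partial G,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $Bu=([\bE\times\nu],[\bH\times\nu])$ consists of the tangential jumps on $\Sigma$, and $Bu=\bE\times\nu$ on $\partial G$. The datum $g$ is tangential on $\Sigma$ and zero on $\partial G$. The matrix $\chi$ is symmetric and positive definite, and both $\chi$ and $\sigma$ may jump across $\Sigma$.

On $\R^3$ without interface, Kato's theory \cite{Ka} applies in $H^s$ for $s>5/2$. The boundary and the interface in \eqref{P} are characteristic. Spitz \cite{Sp1,Sp2} overcame the resulting loss of normal regularity for a perfectly conducting boundary. Schnaubelt and Spitz \cite{SS} then proved that \eqref{P} is locally wellposed in piecewise $H^m$ for all integers $m\ge3$; see \cite{DST} for an application. Fractional regularity for linear noncharacteristic problems was obtained by Audiard \cite{Au}.

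It is not clear beforehand where the wellposedness range should end, since dispersion allows one to go below $5/2$ for several Maxwell systems on $\R^3$. Schippa \cite{Sch} reaches $s>13/6$ for a simplified Kerr model, and Schippa and Schnaubelt \cite{SchS} reach $s>2+\frac7{18}$ for small fields in certain fully anisotropic media. Burq and Schippa \cite{BuS} establish Strichartz estimates on domains. Moreover, Lindblad's counterexamples \cite{Li} for quasilinear wave equations only correspond to $s\le2$ in a first order formulation. We prove that for interface problems the threshold is nevertheless exactly $5/2$. Theorems~\ref{thm:wp} and~\ref{thm:ill} show the following.
\begin{enumerate}
\item For every real $s>5/2$, compatible piecewise $H^s$ data yield a unique maximal solution of this regularity. It depends continuously on the data, and it continues as long as it stays in a compact set of admissible states and its Lipschitz norm is bounded. The hypotheses on $G$, $\chi$ and $\sigma$ are those of \cite{SS} with $m=\lceil s\rceil$.
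\item There are smooth material laws satisfying these hypotheses for which \eqref{P} is illposed for every $s\in(3/2,5/2]$. Arbitrarily small piecewise smooth solutions become arbitrarily large in an arbitrarily short time, and some small compatible data have no piecewise $H^s$ solution on any time interval.
\end{enumerate}
An example for (2) is the vacuum in $\{x_3<0\}$ next to the medium
\begin{equation}\label{example}
\bD=\mu\bE+E_2^2\,e_2,\qquad \bB=\mu\bH,\qquad
\mu=\begin{pmatrix}2&1&0\\1&1&0\\0&0&1\end{pmatrix},
\end{equation}
in $\{x_3>0\}$. Optimality refers to the class of material laws in \cite{SS}. We do not determine the threshold for each individual law, such as the isotropic Kerr law. We also leave aside $s\le3/2$, where the data need not be bounded.

For (1) we approximate by the solutions of \cite{SS}, following the method of Bona and Smith \cite{BoS} in the dyadic form of \cite{ABITZ,IT}. This requires a tame estimate, in which normal derivatives are recovered by the divergence argument of \cite{SS,Sp2}. It also requires regularized data which satisfy the nonlinear compatibility conditions. We obtain them by changing $f$ in a thin initial layer.

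The main new point is (2). Surface waves between transparent anisotropic media go back to D'yakonov \cite{Dy}. We observe that the linearization of \eqref{example} has surface waves whose frequency is a linear function of the wave vector on an open cone. They form localized packets which move rigidly along $\Sigma$. Their slow evolution is governed by a nonlocal Burgers equation in two variables. Such amplitude equations for plane surface waves are studied in \cite{BC,Hu,Ma}. To inflate the norm for our equation, we build a large strain from many small pieces at different scales and let it act on a high-frequency wave. This strategy and the final gluing step are modelled on the work of Bourgain and Li \cite{BL} on the Euler equations. An averaging argument in the spirit of Schochet \cite{Sc} transfers the result to \eqref{P}.

Section~\ref{sec:not} fixes the setting, and Section~\ref{sec:est} contains the a priori estimates. Wellposedness is proved in Section~\ref{sec:wp}. The surface waves and their amplitude equation are treated in Sections~\ref{sec:sw} and~\ref{sec:amp}, and illposedness in Section~\ref{sec:ill}.

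\section{Function spaces and compatibility conditions}\label{sec:not}

\textbf{Standing assumptions.} Up to the end of Section~\ref{sec:wp}, let $s>5/2$ and $m=\lceil s\rceil$. The sets $\Sigma$ and $\partial G$ are tame uniform $C^{m+2}$-boundaries in the sense of \cite[Section~2]{SS}, at a positive distance from each other. Compact $C^{m+2}$-boundaries are admitted. On $G_\pm$ the fields take values in domains $\mathcal U_\pm\subseteq\R^6$. The maps $\chi,\sigma\colon G_\pm\times\mathcal U_\pm\to\R^{6\times6}$ are $C^m$, with derivatives up to order $m$ bounded on $G_\pm\times K$ for compact $K\subseteq\mathcal U_\pm$. They have limits as $|x|\to\infty$ and $u\to0$, and $\chi=\chi^T\ge\eta>0$.

We write $\cH^r$ and $\Lip$ for the functions whose restrictions to both sides of $\Sigma$ belong to $H^r$ and $W^{1,\infty}$, in space or in space-time. We further set
\begin{gather*}
\cG_s(I)=\bigcap_{0\le j\le s}C^j(I,\cH^{s-j}(G)),\qquad
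E_s=H^s(\R,H^{1/2}(\Sigma))\cap L^2(\R,H^{s+1/2}(\Sigma)),\\
|w|_j(t)=\sum_{|\alpha|\le j}\|\partial_{t,x}^\alpha w(t)\|_{L^2(G_+\cup G_-)}.
\end{gather*}
\emph{Data} are triples $(f,g,u_0)\in\cH^s(\R\times G)\times E_s\times\cH^s(G)$ with tangential $g$ and $\overline{u_0(G_\pm)}\subseteq\mathcal U_\pm$. Sources which have this regularity only locally in time are covered by a cutoff. Let $S_p$ be the value of $\partial_t^pu(0)$ computed formally from $u_0$, $f$ and the equation. The classical compatibility conditions are
\begin{equation}\label{cc}
BS_p=\partial_t^pg(0)\qquad\text{for all integers }0\le p<s-\tfrac12.
\end{equation}
We use the following result.

\begin{theorem}[{\cite[Theorem~7.3]{SS}}]\label{thm:SS}
Let $s=m$ and let the data satisfy \eqref{cc}. Then \eqref{P} has a unique maximal solution $u\in\cG_m([0,T_+))$. If $T_+<\infty$, then
\begin{equation}\label{bu}
\begin{gathered}
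\text{$u$ leaves every compact subset of $\mathcal U_+$ on $G_+$ or of $\mathcal U_-$ on $G_-$,}\\
\text{or}\quad\limsup_{t\nearrow T_+}\|\nabla u(t)\|_{L^\infty(G_+\cup G_-)}=\infty .
\end{gathered}
\end{equation}
For $T<T_+$, the solutions for nearby compatible data exist on $[0,T]$ and depend continuously on the data in $\cG_m([0,T])$.
\end{theorem}

All our arguments concern functions with values near given compact subsets of $\mathcal U_\pm$. We may replace $\chi$ by $\omega\chi+(1-\omega)I$ and $\sigma$ by $\omega\sigma$, where $\omega(u)$ is a cutoff equal to $1$ near these sets. In the proofs of Sections~\ref{sec:not}--\ref{sec:wp} we thus assume that $\mathcal U_\pm=\R^6$ and that $\chi,\sigma$ are bounded in $C^m$.

We recall Hardy's inequality for functions with values in a Hilbert space $X$,
\begin{equation}\label{hardy}
\|t^{-r}w\|_{L^2((0,1),X)}\le C\|w\|_{H^r(\R,X)},\qquad r>0.
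\end{equation}
It holds if $w$ vanishes for $t<0$. If $r-\frac12\notin\mathbb Z$, it suffices that $\partial_t^pw(0)=0$ for $p<r-\frac12$, because $w\mapsto1_{t>0}w$ is then bounded in $H^r$. See \cite[Chapter~1, Section~11]{LM}.

For half-integer $s$, already linear problems need an integral condition besides \eqref{cc}, see \cite{Au}. The next definition takes this into account. It makes sense for all $s>3/2$.

\begin{definition}\label{def:cc}
For integer $s$, data are \emph{compatible} if \eqref{cc} holds. For $s\notin\N$, they are compatible if there is a function $V\in\cH^{s+1/2}(\R\times G)$ with
\begin{gather}
V(0)=u_0,\qquad\partial_t^p(\cN(V)-f)(0)=0\quad\text{for }0\le p<s-1,\label{V1}\\
t^{-s}(BV-g)\in L^2((0,1)\times\Gamma).\label{V2}
\end{gather}
Compatible data \emph{converge} if they converge in norm and, for $s\notin\N$, the functions $V$ can be chosen such that $V$ and $t^{-s}(BV-g)$ converge in these spaces.
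\end{definition}

\begin{lem}\label{lem:V}
Let $s>5/2$ and $s\notin\N$.
\begin{enumerate}
\item There is a function $V$ with \eqref{V1} which depends continuously on $(f,u_0)$. Condition \eqref{V2} is independent of the choice of $V$.
\item If $s-\frac12\notin\N$, then compatibility is equivalent to \eqref{cc}, and convergence of compatible data is just norm convergence.
\item Under \eqref{V1}, the function $t^{1/2-s}(\cN(V)-f)$ belongs to $L^2((0,1)\times G)$ and depends continuously on $(V,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Moser's estimate, $V\mapsto\chi(x,V)-\chi(x,0)$ is bounded on bounded subsets of $\cH^s(\R\times G)$. It is Lipschitz in $L^2$, and hence continuous into $\cH^{s-1/2}(\R\times G)$. This space is an algebra since $s-\frac12>2$. The same applies to $\chi^{-1}$ and $\sigma$. So $\cN\colon\cH^{s+1/2}\to\cH^{s-1/2}$ is continuous, and (3) follows from \eqref{hardy}.

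Let $\mathcal R$ be a bounded right inverse of the trace map $V\mapsto(\partial_t^pV(0))_{p<m}$ from $\cH^{s+1/2}(\R\times G)$ onto $\prod_{p<m}\cH^{s-p}(G)$. Start with $S_0=u_0$. For $p\le m-2$ and $V_p=\mathcal R(S_0,\dots,S_p,0,\dots,0)$ we have
\[
S_{p+1}=\partial_t^p\big[\chi(V_p)^{-1}(f-MV_p-\sigma(V_p)V_p)\big](0)\in\cH^{s-p-1}(G).
\]
Then $V=\mathcal R(S_0,\dots,S_{m-1})$ satisfies \eqref{V1} and is continuous in $(f,u_0)$. Any other $V'$ with \eqref{V1} has the same traces $S_p$. Therefore $1_{t>0}(V-V')\in\cH^{s+1/2}$, and \eqref{hardy} with $r=s$ applies to its boundary trace. This proves (1).

Finally, $BV-g\in H^s(\R,L^2(\Gamma))$. Taylor's formula shows that \eqref{V2} implies \eqref{cc}. The remaining claims in (2) follow from \eqref{hardy} and (1).
\end{proof}

\section{Localization and a priori estimates}\label{sec:est}

We first consider the flat interface $\{x_3=0\}$ in $\R^3$ or the perfectly conducting half-space. Let $T\le T_0$. Let $A=A^T\ge\eta$ be constant for large $|x|$, with $\|A\|_{\Lip}\le L$ in space-time. By Eller \cite[Proposition~5.1]{El}, see also \cite[Lemma~4.1]{SS}, the problem $A\partial_tw+Mw=F$, $Bw=h$ has a unique solution $w\in C([0,T],L^2)$ for $w(0)\in L^2$, $F\in L^2L^2$ and tangential $h\in L^2H^{1/2}$. It is bounded by $C(\eta,L,T_0)$ times the sum of these three norms. If $h=0$, the energy identity holds, as one sees by mollifying in time and using Friedrichs' lemma. Applying this identity to the part of $w$ generated by $F$, we obtain
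\begin{equation}\label{L2}
\|w\|_{L^\infty L^2}\le C(\eta,L,T_0)\big(\|w(0)\|_{L^2}+\|F\|_{L^1L^2}+\|h\|_{L^2H^{1/2}}\big).
\end{equation}

We cover $G$ by uniformly bounded $C^{m+2}$-charts with bounded overlap which flatten $\Gamma$. We choose uniformly bounded cutoffs $\vartheta$ in these charts such that the sets $\{\vartheta=1\}$ still cover $G$. Let $\psi$ be the inverse of a chart, with $\det D\psi>0$, and let $P=\diag(D\psi,D\psi)$. The field $\tilde u=P^T(u\circ\psi)$ satisfies
\[
M\tilde u=(\det D\psi)\,P^{-1}(Mu)\circ\psi.
\]
It thus solves a problem of the form \eqref{P} in the flat geometry, with the same operator $M$ and the positive definite $C^m$-coefficient $(\det D\psi)P^{-1}\chi P^{-T}$. The data are multiplied by $C^{m+1}$-matrices. Local estimates are summed in $\ell^2$ over the charts, using Minkowski's inequality for $L^1L^2$-norms.

\begin{prop}\label{prop:est}
Let $0<T\le T_0$ and $L>0$. There is a constant $C=C(L,T_0)$ with the following properties.
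\begin{enumerate}
\item If $u,v\in\cG_1([0,T])$ are bounded by $L$ in $\Lip((0,T)\times G)$, then
\[
\|u-v\|_{L^\infty L^2}\le C\big(\|(u-v)(0)\|_{L^2}+\|\cN(u)-\cN(v)\|_{L^1L^2}+\|B(u-v)\|_{L^2H^{1/2}}\big).
\]
\item Let $u\in\cG_m([-1,T])$ be bounded by $L$ in $\Lip((-1,T)\times G)$. If $\cN(u)=f$ and $Bu=g$ on $[0,T]$, where $f\in\cH^m(\R\times G)$ and $g\in E_m$, then
\[
\sup_{[0,T]}|u|_m\le C\Big(\sup_{[-1,0]}|u|_m+\int_{-1}^T|f|_m\,dt+\|g\|_{E_m}\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
I) The difference $w=u-v$ satisfies $\chi(u)\partial_tw+Mw=\cN(u)-\cN(v)+O(|w|)$. Assertion (1) follows from \eqref{L2} for $\vartheta w$, summation, and Gronwall's inequality.

II) For (2), let $\mathcal P$ be the sum of $|u|$ and of all products $\prod_i|\partial^{\gamma_i}u|$ of between $1$ and $m+1$ factors with $|\gamma_i|\ge1$ and $\sum_i(|\gamma_i|-1)\le m-1$. H\"older's inequality and the Gagliardo--Nirenberg inequality for $\nabla_{t,x}u$ give
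\begin{equation}\label{GN}
\|\mathcal P\|_{L^2((-1,t)\times G)}\le C(L)\|u\|_{\cH^m((-1,t)\times G)}.
\end{equation}
The constant is uniform in $t\in[0,T]$, since the time interval has length at least $1$. In a chart the chain rule yields
\begin{equation}\label{diff}
\chi\partial_t\partial^\alpha u+M\partial^\alpha u=F_\alpha:=\partial^\alpha f+R_\alpha ,
\end{equation}
where $|R_\alpha|\le C\mathcal P$ for $|\alpha|\le m$ and $|\nabla_{t,x}R_\alpha|\le C\mathcal P$ for $|\alpha|\le m-1$. Let $D$ be the bracket in assertion (2). We call a family of functions on the charts \emph{controlled} if its $L^\infty((0,t),L^2)$-norms over the sets $\{\vartheta=1\}$ are bounded in $\ell^2$ by $C(D+\|u\|_{\cH^m((-1,t)\times G)})$.

For $|\beta|\le m-1$, the functions $\partial^\beta u$ and $F_\beta$ are controlled, by \eqref{GN} and the embedding $W^{1,1}(-1,t)\hookrightarrow L^\infty$. If $|\alpha|=m$ and $\alpha_3=0$, then $\partial^\alpha u$ is controlled by \eqref{L2} for $\vartheta\partial^\alpha u$. Here the last derivative is first taken as a difference quotient.

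III) Let $v=\partial^\beta u$ with $|\beta|=m-1$. On each side of the interface, let $\varrho\in\R^2$ consist of the divergences of the electric and the magnetic part of $\chi v$. We have $\partial_t(\chi v)+Mv=F_\beta+(\partial_t\chi)v$, and $\div\curl=0$. Hence $|\partial_t\varrho|\le C(|\nabla\partial^\beta f|+\mathcal P)$, so that $\varrho$ is controlled.

Equation \eqref{diff} can be solved for the components $1,2,4,5$ of $\partial_3v$. The definition of $\varrho$ then determines the components $3$ and $6$, because $(\chi_{ij})_{i,j\in\{3,6\}}\ge\eta$. We arrive at the pointwise bound
\[
|\partial_3v|\le C\big(|\partial_tv|+|\partial_1v|+|\partial_2v|+|v|+|F_\beta|+|\varrho|\big).
\]
By induction on $\alpha_3$, all derivatives of order $m$ are controlled. This means that $|u|_m^2(t)\le CD^2+C\int_0^t|u|_m^2$, and Gronwall's inequality gives (2).
\end{proof}

\section{Local wellposedness}\label{sec:wp}

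We regularize the data in such a way that an exact solution is known near $t=0$. The compatibility conditions of order $m$ then hold automatically.

\begin{lem}\label{lem:reg}
Let $s\notin\N$, $T_0>0$, and let the data be compatible. There are a sequence $(c_k)\in\ell^2$ and, for large $k$, functions $V_k\in\cH^{m+1}(\R\times G)$, $f_k\in\cH^m(\R\times G)$ and tangential $g_k\in E_m$ such that, with $\eps=2^{-k}$,
\begin{gather}
\cN(V_k)=f_k\quad\text{and}\quad BV_k=g_k\qquad\text{for }|t|\le\eps,\label{r1}\\
\|V_k(0)-u_0\|_{L^2}+\|f_k-f\|_{L^1((0,T_0),L^2)}+\|g_k-g\|_{E_0}\le C\eps^sc_k,\label{r2}\\
\sup_\R|V_k|_m+\int_{-1}^{T_0}|f_k|_m\,dt+\|g_k\|_{E_m}\le C\eps^{s-m}c_k,\label{r3}\\
\|V_k\|_{\Lip(\R\times G)}+\|f_k\|_{L^\infty}\le C.\label{r4}
\end{gather}
Along a convergent sequence of data, $C$ is uniform, $(c_k)$ converges in $\ell^2$, and for fixed $k$ the triples $(V_k(0),f_k,g_k)$ converge in the norms of \eqref{r2}.
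\end{lem}

\begin{proof}
I) Let $J_k$ be Stein's extension from $\R\times G_\pm$ to $\R^4$, followed by a smooth cutoff to frequencies of size at most $2^k$. For $w\in\cH^r$ and $0\le j<r<l$ we have
\[
\|w-J_kw\|_{\cH^j}\le\eps^{r-j}c_k,\qquad\|J_kw\|_{\cH^l}\le\eps^{r-l}c_k,
\]
where the optimal sequences lie in $\ell^2$ and depend continuously on $w$. We apply this to $V$ and $f$. We define $g_k$ by the same cutoff in the charts of $\R\times\Sigma$, followed by the projection onto the tangent planes. In a chart, $E_s$ has the Fourier weight $\langle\xi\rangle^{1/2}\langle(\tau,\xi)\rangle^s$. Thus $g_k$ satisfies \eqref{r2}, \eqref{r3} and $\|g_k\|_{H^{m+1}(\R\times\Sigma)}\le\eps^{s-m-1}c_k$. Condition \eqref{V2} and Lemma~\ref{lem:V}(3) imply
\[
\|BV-g\|_{L^2((0,\eps)\times\Gamma)}\le\eps^sc_k,\qquad
\|\cN(V)-f\|_{L^2((0,\eps)\times G)}\le\eps^{s-1/2}c_k .
\]
Only finitely many sequences of this kind are used, and we let $(c_k)$ be their sum.

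Put $\|w\|_{j,\eps}=\sum_{|\alpha|\le j}\eps^{|\alpha|}\|\partial^\alpha w\|_{L^2(|t|<2\eps)}$ for functions on $\R\times G_\pm$ or $\R\times\Gamma$. Rescaling the usual equivalence of Sobolev norms on cubes, we get
\begin{equation}\label{scaled}
\|w\|_{j,\eps}\le C\big(\|w\|_{L^2(0<t<\eps)}+\eps^j\|w\|_{H^j}\big).
\end{equation}
Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$.

II) Let $d_k=BJ_kV-g_k$. Step I) and the trace inequality $\|w\|^2_{L^2(\R\times\Gamma)}\le C\|w\|_{L^2}\|w\|_{\cH^1}$ bound $d_k$ by $C\eps^sc_k$ in $L^2((0,\eps)\times\Gamma)$ and by $C\eps^{s-m-1}c_k$ in $H^{m+1}$. So $\|d_k\|_{m+1,\eps}\le C\eps^sc_k$ by \eqref{scaled}.

We lift $d_k$ to $G_+$ by means of a partition of unity. In each chart we extend the required tangential components constantly in $x_3$ and multiply by $\zeta(x_3/\eps)\zeta(t/\eps)$. This yields a field $Z_k$ which vanishes on $G_-$ and satisfies
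\[
BZ_k=\zeta(t/\eps)d_k,\qquad\|Z_k\|_{m+1,\eps}\le C\eps^{s+1/2}c_k.
\]
The rescaled Sobolev inequalities give $\|Z_k\|_{\Lip}\le C\eps^{s-5/2}c_k$ and $\sup|Z_k|_m\le C\eps^{s-m}c_k$.

Set $V_k=J_kV-Z_k$. Then $BV_k=g_k$ for $|t|\le\eps$, and
\begin{equation}\label{Vk}
\|V_k-V\|_{L^2}+\eps\|V_k-V\|_{\cH^1}+\eps^{m+1}\|V_k\|_{\cH^{m+1}}\le C\eps^{s+1/2}c_k.
\end{equation}
The bound for $V_k(0)$ in \eqref{r2} follows from the trace inequality. The bound for $V_k$ in \eqref{r4} holds since $s+\frac12>3$. For \eqref{r3}, we estimate $\sup|J_kV|_m$ by the geometric mean of the norms of $J_kV$ in $\cH^{m+1/2\pm\delta}$, where $0<\delta<m-s$.

III) Let $r_k=\cN(V_k)-J_kf$. Since $V_k$ and $V$ are uniformly Lipschitz, we have $\|\cN(V_k)-\cN(V)\|_{L^2}\le C\|V_k-V\|_{\cH^1}$. As in \eqref{GN}, also $\|\cN(V_k)\|_{\cH^m}\le C\|V_k\|_{\cH^{m+1}}$. Step I), \eqref{scaled} and \eqref{Vk} now show
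\[
\|r_k\|_{m,\eps}\le C\eps^{s-1/2}c_k,\qquad\text{and hence}\qquad\|r_k\|_{L^\infty(|t|<2\eps)}\le C\eps^{s-5/2}c_k.
\]
Therefore $f_k=J_kf+\zeta(t/\eps)r_k$ satisfies \eqref{r1}--\eqref{r4}. The last assertion follows from the construction, in which $V_k$ and $g_k$ are linear in $(V,g)$.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $s>5/2$ be real, let the standing assumptions hold, and let $(f,g,u_0)$ be compatible data.
\begin{enumerate}
\item Problem \eqref{P} has a unique maximal solution $u\in\cG_s([0,T_+))$, where $T_+>0$.
\item If $T_+<\infty$, then \eqref{bu} holds. In particular, $T_+$ is the same for all $s>5/2$ for which the hypotheses are satisfied.
\item Let $T<T_+$. If compatible data converge to $(f,g,u_0)$, then their solutions eventually exist on $[0,T]$ and converge to $u$ in $\cG_s([0,T])$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:SS} we may assume $s\notin\N$. Uniqueness follows from Proposition~\ref{prop:est}(1). By \eqref{r1}, Theorem~\ref{thm:SS} applies to the data $(f_k,g_k,V_k(0))$. Their maximal solution $u_k$ equals $V_k$ on $[0,2^{-k}]$, and we extend it by $V_k$ to negative times. Write $\ell(v,T)=\sup_{[0,T]}\|v(t)\|_{\Lip(G)}$. By the equation and \eqref{r4}, a bound on $\ell(u_k,T)$ gives a bound for $u_k$ in $\Lip((-1,T)\times G)$.

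I) \emph{For all $L$ and $T_0$ there is an index $k_0$ with the following property. If $T\le T_0$ and $\ell(u_n,T)\le L-1$ for some $n\ge k_0$, then \eqref{P} has a solution $u\in\cG_s([0,T])$, and}
\begin{equation}\label{tail}
\|u-u_n\|_{\cG_s([0,T])}^2\le C(L,T)\sum_{k\ge n}c_k^2 .
\end{equation}
Put $w_k=u_{k+1}-u_k$ and $\tilde c_k=c_k+c_{k+1}$. Let $T'\le T$, and suppose that $\ell(u_k,T')$ and $\ell(u_{k+1},T')$ are at most $L$. Proposition~\ref{prop:est} and Lemma~\ref{lem:reg} yield
\begin{equation}\label{wk}
\sup_{[0,T']}|w_k|_0\le C2^{-ks}\tilde c_k,\qquad\sup_{[0,T']}|w_k|_m\le C2^{k(m-s)}\tilde c_k.
\end{equation}
By interpolation, $\ell(w_k,T')\le C_12^{-k(s-5/2)}$ with $C_1$ independent of $k$ and $T'$. At $t=0$ these bounds hold by Lemma~\ref{lem:reg} alone. Choose $k_0$ with $C_1\sum_{k\ge k_0}2^{-k(s-5/2)}\le\frac12$.

Assume that $u_n,\dots,u_k$ exist on $[0,T]$ with $\ell\le L$. As long as $\ell(u_{k+1},T')\le L$, we obtain the better bound $\ell(u_{k+1},T')\le L-\frac12$. By continuity and \eqref{bu}, $u_{k+1}$ exists on $[0,T]$ and obeys this bound. So \eqref{wk} holds with $T'=T$ for all $k\ge n$.

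Interpolating in time, we deduce for $0\le j<m$ that
\[
\|\partial_t^jw_k(t)\|_{L^2}\le C2^{-k(s-j)}\tilde c_k,\qquad
\|\partial_t^jw_k(t)\|_{\cH^{m-j}}\le C2^{k(m-s)}\tilde c_k .
\]
Since $\cH^{s-j}=(L^2,\cH^{m-j})_{\frac{s-j}{m-j},2}$, the $J$-method shows that $\sum_kw_k$ converges in $\cG_s([0,T])$ with the bound \eqref{tail}. The limit $u$ of $u_k$ solves \eqref{P} by \eqref{r2}.

II) Take $T_0=1$, $L=1+\sup_k\|V_k\|_{\Lip}$, $n=k_0$ and $T=2^{-n}$. Then $u_n=V_n$ on $[0,T]$, and step I) provides a local solution. Together with uniqueness this proves (1).

III) Let $T<\infty$, and let $u\in\cG_s([0,T))$ be a solution with $\|u(t)\|_{\Lip}\le L_0$. Let $J_k$ now denote the analogous smoothing operators in $x$ only. Their norms on $\Lip(G)$ are bounded by a constant $C_0$. Set $L=C_0L_0+\sup_k\|V_k\|_{\Lip}+3$. As long as $\|u_k(t)\|_{\Lip}\le L$ and $t<T$, Proposition~\ref{prop:est} gives $\|u_k-u\|_{L^2}\le C2^{-ks}$ and $\|u_k\|_{\cH^m}\le C2^{k(m-s)}$. From
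\[
u_k=J_ku+J_k(u_k-u)+(u_k-J_ku_k)
\]
and Bernstein's inequality we infer, for large $k$,
\[
\|u_k(t)\|_{\Lip}\le C_0L_0+C2^{-k(s-5/2)}\le L-2.
\]
By Theorem~\ref{thm:SS}, each such $u_k$ exists beyond $T$, and $\ell(u_k,T')\le L-1$ for some $T'\in(T,T+1]$. Step I) with $T_0=T+1$ extends $u$ to $[0,T']$. This proves (2).

IV) Let $T<T_+$, and mark the objects belonging to the converging data by an upper index $i$. Take $L$ as in step III). The index $k_0$ can be chosen independently of $i$. Fix a large $n\ge k_0$, so that $\ell(u_n,T)\le L-2$.

As long as $\|u_n^i(t)\|_{\Lip}\le L$, Proposition~\ref{prop:est} shows that $u^i_n$ is bounded in $\cG_m$ and tends to $u_n$ in $L^\infty L^2$ as $i\to\infty$. Interpolation and \eqref{bu} imply that $u_n^i$ exists on $[0,T]$ with $\ell(u_n^i,T)\le L-1$ for large $i$, and that $u^i_n\to u_n$ in $\cG_s([0,T])$. By step I), $u^i$ exists on $[0,T]$ and
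\[
\limsup_{i\to\infty}\|u^i-u\|^2_{\cG_s([0,T])}\le C\sum_{k\ge n}c_k^2 .
\]
Letting $n\to\infty$, we obtain (3).
\end{proof}

\section{Surface waves and their amplitude equation}\label{sec:sw}

We identify $u=(\bE,\bH)$ with $\bE+i\bH\in\mathbb C^3$, so that $M=i\curl$, and we set $\mathbf n=(0,1,i)$. From now on we work under the following hypothesis.

\smallskip
\noindent\textbf{(H)} Near the origin, $G_\pm=\{\pm x_3>0\}$. We have $\sigma=0$, $f=0$, $g=0$, and $\theta=\nabla\Phi_\pm(u)$ on $G_\pm$ for smooth functions
\[
\Phi_-(u)=\tfrac12|u|^2,\qquad\Phi_+(u)=\tfrac12(\mu\bE\cdot\bE+\mu\bH\cdot\bH)+\Phi_3(u)+O(|u|^4),
\]
where $\mu$ is given by \eqref{example} and $\Phi_3$ is a cubic form. In the representation
\[
\Phi_3(z\mathbf n)=\Re(\alpha z^3+\gamma z|z|^2),\qquad z\in\mathbb C,
\]
we have $\gamma\neq0$. The set $\mathcal U_\pm$ is a ball around $0$ on whose closure $\chi=\Phi_\pm''\ge\eta>0$.
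\smallskip

Every real cubic form on $\mathbb C$ has such a representation, so the condition $\gamma\ne0$ is generic. In \eqref{example} we have $\gamma=\frac14$. For bounded smooth $G$ and $\Sigma$, the assumptions of Theorem~\ref{thm:wp} hold for all $s>5/2$.

In this section and the next, the interface is the whole plane $\{x_3=0\}$. Write $\theta(u)=Au+Q(u)+O(|u|^3)$. With $\beta=1_{x_3>0}$ we have
\[
A=\begin{pmatrix}1+\beta&\beta&0\\ \beta&1&0\\0&0&1\end{pmatrix},\qquad Q=\beta\nabla\Phi_3 .
\]
A field $F(x-te_1)$ solves the linearized interface problem if and only if
\[
\Lambda F:=i\curl F-A\partial_{x_1}F=0\qquad\text{in }\mathcal D'(\R^3).
\]
We use the coordinates $y=(x_1,x_1-x_2)$ on the interface, with dual variable $\xi=(p,q)$, and the quadrant $\cK=(0,\infty)^2$. A \emph{surface wave} is a function
\[
a(y,x_3)=\int_{\cK}\hat a(\xi)\,e^{iy\cdot\xi}\big(1_{x_3>0}\,e^{-px_3}+1_{x_3\le0}\,e^{qx_3}\big)\,d\xi .
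\]
We measure it by
\[
[a]_r^2=\int_{\cK}\langle\xi\rangle^{2r}\Big(\frac1p+\frac1q\Big)|\hat a|^2\,d\xi,\qquad
\|a\|_r^2=\int_{\cK}\langle\xi\rangle^{2r}\frac{|\hat a|^2}{p}\,d\xi.
\]
For integers $r\ge0$, these norms are equivalent to those of $\cH^r(\R^3)$ and $H^r(\R^3_+)$, respectively.

\begin{lem}\label{lem:ker}
The kernel of $\Lambda$ in $L^2(\R^3)$ consists of the fields $a\mathbf n$, where $a$ is a surface wave with $[a]_0<\infty$.
\end{lem}

\begin{proof}
The variables dual to $(x_1,x_2)$ are $k_1=p+q$ and $k_2=-q$. The function $d=\beta k_1+k_2$ equals $p$ for $x_3>0$ and $-q$ for $x_3<0$. After a Fourier transform in $(x_1,x_2)$, the third, second and first component of $\Lambda F=0$ successively become
\[
F_3=iF_2-i\frac{k_2}{k_1}F_1,\qquad F_1'=dF_1,\qquad F_2'+dF_2=\frac{k_2^2-(1+\beta)k_1^2}{k_1}F_1,
\]
where $'=\partial_{x_3}$. If $0\ne F_1\in L^2(\R)$, then $p,q<0$ and hence $|k_2|<|k_1|$. In this case $(F_2\overline{F_1})'=(F_2'+dF_2)\overline{F_1}$ has a strict sign, which is impossible for $F_1,F_2\in H^1(\R)$. So $F_1=0$, $F=F_2\mathbf n$ and $F_2'=-dF_2$. The last equation has a nonzero solution in $L^2(\R)$ exactly if $p,q>0$.
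\end{proof}

Let $X^r$ be the space of surface waves on $\R^3_+$ with $\|a\|_r<\infty$, and let $X^\infty=\bigcap_rX^r$. The orthogonal projection $\Pi$ of $L^2(\R^3_+)$ onto $X^0$ is given by
\[
\widehat{\Pi\phi}(\xi)=1_{\cK}(\xi)\,2p\int_0^\infty\hat\phi(\xi,x_3)e^{-px_3}\,dx_3 .
\]
It commutes with $\partial_y$ and maps $H^k(\R^3_+)$ boundedly into $X^k$. For $w,w'\in X^\infty$ we have
\begin{equation}\label{prod}
\Pi(ww')=ww',\qquad\Pi(\bar w\bar w')=0,\qquad
\Pi(w\bar w')=1_{\cK}(D_y)\,\partial_{y_1}\big(\bar w'\,\partial_{y_1}^{-1}w\big),
\end{equation}
where the last identity refers to the traces at $x_3=0$. Indeed, modes $\xi$ of $w$ and $\xi'$ of $w'$ produce the frequency $\xi-\xi'$ with the profile $e^{-(p+p')x_3}$, and $\Pi$ contributes the bounded factor $1_{\cK}(\xi-\xi')(p-p')/p$.

The \emph{amplitude equation} is
\begin{equation}\label{amp}
\partial_\tau a+\tfrac12\partial_{y_2}\Pi(b^2)=0,\qquad b=a+\bar a .
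\end{equation}
By a \emph{solution on $[0,1]$} we mean one in $C^\infty([0,1],X^\infty)$.

\begin{lem}\label{lem:cor}
Let $a$ solve \eqref{amp} on $[0,1]$ with $\hat a(0)\in C_c^\infty(\cK)$. Then $U=-\gamma^{-1}a\mathbf n$ belongs to $C^\infty([0,1],\cH^k(\R^3))$ for all $k$. For each $\rho>0$ there is a field $Y\in C_c^\infty([0,1]\times\R^3)$ with
\[
\|A\partial_\tau U-\partial_{x_1}Q(U)+\Lambda Y\|_{L^2(\R^3)}\le\rho\qquad\text{for all }\tau\in[0,1].
\]
\end{lem}

\begin{proof}
The derivative $\partial_{y_2}$ in \eqref{amp} supplies a factor $q$, so that $[\partial_\tau a]_k\le C\|\Pi(b^2)\|_{k+1}$. The same applies to higher $\tau$-derivatives, which proves the first claim.

Let $R=A\partial_\tau U-\partial_{x_1}Q(U)$ and $z=-a/\gamma$. We have $A\mathbf n\cdot\bar{\mathbf n}=2$ on both sides. Differentiating $\Phi_3(z\mathbf n)$, we find for $x_3>0$ that
\[
Q(z\mathbf n)\cdot\bar{\mathbf n}=3\bar\alpha\bar z^2+2\bar\gamma|z|^2+\gamma z^2.
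\]
By \eqref{prod}, the projection of this function is $\gamma^{-1}\Pi(b^2)$. For a surface wave $w$, Plancherel's theorem thus gives
\[
\int_{\R^3}R\cdot\overline{w\mathbf n}\,dx=-\frac{4\pi^2}{\gamma}\int_{\cK}\Big[\frac{p+q}{pq}\,\partial_\tau\hat a+\frac{i(p+q)}{2p}\,\widehat{\Pi(b^2)}\Big]\overline{\hat w}\,d\xi=0 .
\]
So $R(\tau)$ is orthogonal to $\ker\Lambda$ by Lemma~\ref{lem:ker}. As $\Lambda$ is formally skew-adjoint, $\ker\Lambda=(\Lambda C_c^\infty(\R^3))^\perp$. Hence $R(\tau)$ lies in the closure of $\Lambda C_c^\infty(\R^3)$. A partition of unity in $\tau$ now yields $Y$.
\end{proof}

The energy method applies to \eqref{amp} exactly as to Burgers' equation. The reason is that $2\Re\langle\Pi\phi,w\rangle=\int\phi\,(w+\bar w)$ for real $\phi$ and $w\in X^0$, whence
\[
\frac{d}{d\tau}\|\partial_y^\alpha a\|^2_{L^2(\R^3_+)}=-\int_{\R^3_+}\partial_y^\alpha(b\,\partial_{y_2}b)\,\partial_y^\alpha b .
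\]
Integration by parts and Moser's commutator estimate in $y$ give $\frac d{d\tau}\|a\|_k\le C\|\nabla_yb\|_\infty\|a\|_k$, where $\|\nabla_yb\|_\infty\le C\|a\|_3$. By frequency truncation, data in $X^\infty$ thus have a unique local smooth solution, which continues as long as $\|a\|_3$ is bounded. Likewise, the inhomogeneous linearization of \eqref{amp} at a solution on $[0,1]$ has a bounded solution operator on $C^\infty([0,1],X^\infty)$.

\begin{lem}\label{lem:stab}
For each $L$ there are $\rho_0,C>0$ with the following property. Let $\tilde a\in C^\infty([0,1],X^\infty)$ solve \eqref{amp} up to a residual of $X^3$-norm at most $\rho\le\rho_0$. Assume that $\tilde b=2\Re\tilde a$ satisfies $|\partial_y^\alpha\tilde b|\le L$ for $1\le|\alpha|\le4$. Then the solution $a$ with $a(0)=\tilde a(0)$ exists on $[0,1]$, and $\|a-\tilde a\|_3\le C\rho$.
\end{lem}

\begin{proof}
Let $w=a-\tilde a$ and $v=2\Re w$. Up to the residual, $\partial_\tau w=-\Pi\big((\tilde b+v)\partial_{y_2}v+v\,\partial_{y_2}\tilde b\big)$. As above, we obtain $\frac d{d\tau}\|w\|_3\le C(L+\|w\|_3)\|w\|_3+C\rho$. Gronwall's inequality and the continuation criterion finish the proof.
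\end{proof}

\section{Norm inflation for the amplitude equation}\label{sec:amp}

Equation \eqref{amp} is invariant under the spatial dilations $\mathcal S_\lambda a=\lambda a(\cdot/\lambda)$ and under $a\mapsto-\bar a(-y,x_3)$. We call $a$ \emph{odd} if it is fixed by the second map, that is, if $\hat a$ is purely imaginary. By uniqueness, odd data have odd solutions. For these $b(\tau,0,x_3)=0$, and we define the \emph{strain} $\omega(\tau)=-\nabla_yb(\tau,0,0)\in\R^2$.

\begin{lem}\label{lem:strain}
For all $K\ge1$ and $\delta>0$ there is an odd solution $a$ on $[0,1]$ with
\[
\hat a(0)\in C_c^\infty(\cK),\qquad[a(0)]_{5/2}\le\delta,\qquad\omega_1,\omega_2>0,\qquad\int_0^1(\omega_1+\omega_2)\,d\tau>K .
\]
\end{lem}

\begin{proof}
I) Fix $0\le\phi\in C_c^\infty(\cK)$ with $\int\xi\phi\,d\xi=(1,1)$. Let $\omega$ be smooth with $\omega_1,\omega_2\ge0$ and $\int_0^1(\omega_1+\omega_2)\le K$. We solve the linear problem
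\begin{equation}\label{lin}
\partial_\tau h=\partial_{y_2}\Pi\big((\omega\cdot y)(h+\bar h)\big),\qquad\hat h(0)=i\phi .
\end{equation}
For $\hat h\in C_c^\infty(\cK)$, the formula for $\Pi$ gives
\[
\Pi(y_j\bar h)=0,\qquad\widehat{\Pi(y_1h)}=i\Big(\partial_p-\frac1{2p}\Big)\hat h,\qquad\widehat{\Pi(y_2h)}=i\partial_q\hat h .
\]
Thus \eqref{lin} says that $p^{-1/2}\hat h$ is constant along the linear flow $\dot\xi=q\,\omega(\tau)$. This flow and its inverse are bounded in terms of $K$. It does not decrease $p$ or $q$ on $\cK$, and its Jacobian is at least $1$. Hence $-i\hat h(\tau)$ is nonnegative, and it is supported in a compact subset of $\cK$ depending only on $K$. All Schwartz seminorms of $h(\tau)$ on $\overline{\R^3_+}$ are bounded in terms of $K$. Moreover, in both components,
\begin{equation}\label{gain}
-\nabla_y(h+\bar h)(\tau,0,0)=2\int\xi\,(-i\hat h(\tau))\,d\xi\ge(2,2).
\end{equation}
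Let $C_K$ be a common bound for the $y$-derivatives of $h+\bar h$ of orders $1$ to $4$.

II) Let $\kappa\in(0,1)$ be small. Starting from $a_0=0$, we construct odd solutions $a_j$ on $[0,1]$ with strains $\omega^j$ such that $\hat a_j(0)\in C_c^\infty(\cK)$ and
\begin{equation}\label{ind}
\omega^j_1,\omega^j_2\ge j\kappa,\qquad|\nabla_yb_j|\le(C_K+1)j\kappa,\qquad[a_j(0)]_{5/2}^2\le C_\phi\,j\kappa^2 .
\end{equation}
We stop as soon as $\int_0^1(\omega_1^j+\omega_2^j)>K$. If this has not yet happened, then $j\kappa\le K/2$. We then take $h$ from step I) for $\omega=\omega^j$ and set $\tilde a=\mathcal S_\lambda a_j+\kappa h$. The residual of $\tilde a$ is
\[
\kappa\,\partial_{y_2}\Pi\big((\mathcal S_\lambda b_j+\omega^j\cdot y)(h+\bar h)\big)+\tfrac12\kappa^2\,\partial_{y_2}\Pi\big((h+\bar h)^2\big).
\]
Since $b_j(\tau,0,x_3)=0$, the first order Taylor polynomial of $b_j$ at the origin is $-\omega^j\cdot y$. So $\mathcal S_\lambda b_j+\omega^j\cdot y$ and its derivatives are $O(\langle x\rangle^2/\lambda)$, and the first term tends to $0$ in $X^3$ as $\lambda\to\infty$.

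For large $\lambda$, depending on $a_j$ and $\kappa$, the residual is therefore at most $C(K)\kappa^2$. Also the derivative bounds of Lemma~\ref{lem:stab} hold with $L=(C_K+1)(K+1)$. If $\kappa$ is small, depending on $K$ only, we obtain an odd solution $a$ on $[0,1]$ with $a(0)=\tilde a(0)$ and
\[
|\nabla_y(b-\tilde b)|\le C(K)\kappa^2\le\kappa .
\]
Put $a_{j+1}=\mathcal S_{1/\lambda}a$. Dilations preserve the strain and the supremum of the gradient. So the first two bounds in \eqref{ind} for $j+1$ follow from \eqref{gain} and the choice of $C_K$. Furthermore, $a_{j+1}(0)=a_j(0)+\kappa\mathcal S_{1/\lambda}h(0)$. The two summands have disjoint Fourier supports for large $\lambda$, and $[\mathcal S_{1/\lambda}h(0)]^2_{5/2}\le C_\phi$ for all $\lambda\ge1$. This gives the third bound.

The process stops at an index $j$ with $1\le j\le K/(2\kappa)+1$. Then $[a_j(0)]^2_{5/2}\le C_\phi(K+1)\kappa$, which is at most $\delta^2$ for small $\kappa$.
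\end{proof}

We now let this strain act on a highly oscillating wave.

\begin{prop}\label{prop:infl}
Let $3/2<s\le5/2$ and $\delta>0$. There is a solution of \eqref{amp} on $[0,1]$ with $\hat a(0)\in C_c^\infty(\cK)$, $[a(0)]_s\le\delta$ and $\||D_y|^sa(1)\|_0\ge1/\delta$.
\end{prop}

\begin{proof}
I) Let $a$ be the solution of Lemma~\ref{lem:strain}, with $K$ to be chosen later. In this proof we identify surface waves with their traces at $x_3=0$. Define a phase $\varphi$ by
\[
\partial_\tau\varphi+b\,\partial_{y_2}\varphi=0,\qquad\varphi(0,y)=y_1+y_2,
\]
and write $\varphi_j=\partial_{y_j}\varphi$. The characteristic through $y=0$ is constant, and $\xi(\tau)=\nabla\varphi(\tau,0)$ solves $\dot\xi=q\omega$ with $\xi(0)=(1,1)$. Hence $p,q\ge1$ and $p(1)+q(1)>K$. Let $O\subseteq[0,1]\times\R^2$ be the union of the characteristics starting in a small closed disc around $0$. By continuity we can arrange that on $O$
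\begin{equation}\label{O}
\varphi_1,\varphi_2\ge\tfrac12,\qquad\partial_{y_2}b+\frac{\varphi_2}{\varphi_1}\partial_{y_1}b\le0,\qquad|\nabla\varphi|>K/2\ \text{ if }\tau=1 .
\end{equation}

II) We consider families depending on $\lambda\to\infty$. A \emph{$0$-wave} is a bounded family in $C^\infty([0,1],X^\infty)$. It is \emph{negligible} if it is $O(\lambda^{-N})$ there for all $N$. For an integer $l\ge1$, an \emph{$l$-wave} has the form
\[
w=\psi_l(D_y/\lambda)\big(Z e^{il\lambda\varphi}\big).
\]
Here the amplitudes $Z=Z_\lambda$ are bounded in $C^\infty$ and supported in $O$, and $\psi_l\in C_c^\infty(\cK)$ equals $1$ near $l\nabla\varphi(O)$. Let $\cO^r$ be the set of finite sums of such waves, with $l\ge0$, multiplied by $\lambda^{-r}$.

By the standard expansion of a Fourier multiplier on an oscillating function, an $l$-wave with $l\ge1$ satisfies
\[
w=Ze^{il\lambda\varphi},\qquad\lambda\partial_{y_1}^{-1}w=\Big(\frac{Z}{il\varphi_1}+\lambda^{-1}\tilde Z\Big)e^{il\lambda\varphi},
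\]
with another amplitude $\tilde Z$, up to errors $O(\lambda^{-N})$ in $C^k([0,1],H^k(\R^2))$ for all $k$ and $N$. Let $w$ be an $l$-wave and $w'$ an $l'$-wave. Modulo negligible terms, we deduce the following rules from \eqref{prod}.
\begin{itemize}
\item The product $ww'$ is an $(l+l')$-wave. If $l+l'\ge1$, the error has its spectrum in $\{p\ge c\lambda\}$, so the weight $1/p$ does no harm.
\item If $l\ge1$, then $\Pi(w\bar w')$ is an $(l-l')$-wave for $l\ge l'$ and negligible for $l<l'$. Here we use that $1_{\cK}(D_y)\partial_{y_1}$ maps $H^{k+1}(\R^2)$ boundedly into $X^k$.
\item If $l=0$, then $\Pi(w\bar w')$ is a $0$-wave for $l'=0$. It is negligible for $l'\ge1$, because only frequencies $p\ge c\lambda$ of $w$ contribute.
\end{itemize}
Consequently,
\begin{equation}\label{bil}
\partial_{y_2}\Pi\big((w+\bar w)(w'+\bar w')\big)\in\cO^{r+r'-1}\qquad\text{for }w\in\cO^r,\ w'\in\cO^{r'} .
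\end{equation}

The linearization of \eqref{amp} at $a$ is $\mathcal Lw=\partial_\tau w+\partial_{y_2}\big(aw+\Pi(w\bar a)+\Pi(a\bar w)\big)$. On an $l$-wave with $l\ge1$, the terms of order $\lambda$ cancel by the choice of $\varphi$. Modulo $\cO^1$ there remains the $l$-wave with the amplitude
\[
\mathcal TZ=\partial_\tau Z+\partial_{y_2}(bZ)+\frac{\varphi_2}{\varphi_1}(\partial_{y_1}\bar a)Z .
\]
For every $R\in\cO^r$ we can thus find $w\in\cO^r$ with
\begin{equation}\label{inv}
w(0)=0\qquad\text{and}\qquad\mathcal Lw+R\in\cO^{r+1}.
\end{equation}
For the modes $l\ge1$ we solve the transport equation given by $\mathcal T$, which preserves supports in $O$. For $l=0$ we solve the linearized equation exactly.

III) Let $r_0=s-\frac12$ and $\iota=r_0-1\in(0,1]$. Let $Z$ be a smooth solution of $\mathcal TZ=0$ with support in $O$ and $\|Z(0)\|_{L^2}=\delta$. By \eqref{O},
\[
\frac d{d\tau}\|Z\|_{L^2}^2=-\int\Big(\partial_{y_2}b+\frac{\varphi_2}{\varphi_1}\partial_{y_1}b\Big)|Z|^2\,dy\ge0 .
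\]
Set $w_0=\lambda^{-r_0}\psi_1(D_y/\lambda)(Ze^{i\lambda\varphi})$. The residual of $a+w_0$ lies in $\cO^{r_0+\iota}$ by \eqref{bil}. Each correction \eqref{inv} raises the order of the residual by $\iota$. After finitely many steps we have a function $w\in w_0+\cO^{r_0+\iota}$ with $w(0)=w_0(0)$ such that the residual of $a+w$ lies in $\cO^7$. It is then $O(\lambda^{-4})$ in $X^3$.

The extension to $x_3>0$ is the Poisson integral in $y_1$, so $|\partial_y^\alpha w|\le C\lambda^{|\alpha|-r_0}$ on $\R^3_+$. Hence $\mathcal S_\lambda(a+w)$ satisfies the derivative bounds of Lemma~\ref{lem:stab} uniformly in $\lambda$. The norms of $\mathcal S_\lambda$ and $\mathcal S_{1/\lambda}$ on $X^3$ are at most $\lambda^{5/2}$ and $\lambda^{1/2}$. For large $\lambda$, that lemma thus gives a solution $a^*$ on $[0,1]$ with $a^*(0)=a(0)+w_0(0)$ and $\|a^*-a-w\|_3=O(\lambda^{-1})$. Elements of $\cO^r$ are $O(\lambda^{r_0-r})$ in $X^s$, so that $\|a^*-a-w_0\|_s\to0$.

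IV) The spectrum of $w_0(0)$ concentrates at $\lambda(1,1)$. Therefore $[a^*(0)]_s\le C\delta$ for large $\lambda$, with an absolute constant $C$. By \eqref{O}, the spectrum of $w_0(1)$ lies in $\{|\xi|\ge\lambda K/2\}$ up to a negligible part. In this region $a(1)$ is negligible and $|\xi|^{2s}/p\ge(\lambda K/2)^{2r_0}$. We conclude that
\[
\liminf_{\lambda\to\infty}\||D_y|^sa^*(1)\|_0\ge c\,(K/2)^{r_0}\|Z(1)\|_{L^2}\ge c\,(K/2)^{r_0}\delta
\]
with an absolute constant $c>0$. It remains to replace $\delta$ by $\delta/C$ and to take $K$ large.
\end{proof}

\section{Illposedness}\label{sec:ill}

Under (H), the equation reads $\partial_t\theta(u)+Mu=0$. We need local uniqueness when only one of the two solutions is regular. It follows from the relative entropy method, see \cite{Da}.

\begin{lem}\label{lem:cone}
Let $u,v$ be piecewise $H^1$ on the cone $\{0<t<T,\ |x-x_0|<r-t/\eta\}$, with values in $\mathcal U_\pm$. Let both satisfy the homogeneous equation and interface conditions there. If $\partial_tv$ is bounded and $u(0)=v(0)$ on the base, then $u=v$ on the cone.
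\end{lem}

\begin{proof}
Let $u-v=(\tilde\bE,\tilde\bH)$ and $\mathcal E=\Phi(v)-\Phi(u)-\theta(u)\cdot(v-u)\ge\frac\eta2|u-v|^2$. The chain rule gives
\[
\partial_t\mathcal E+\div(\tilde\bE\times\tilde\bH)=-\partial_tv\cdot\big(\theta(u)-\theta(v)-\chi(v)(u-v)\big)\le C\mathcal E .
\]
The normal component of $\tilde\bE\times\tilde\bH$ does not jump across $\Sigma$, and $|\tilde\bE\times\tilde\bH|\le\mathcal E/\eta$. We integrate over the cone and use Gronwall's inequality.
\end{proof}

We call a field \emph{charge-free} if $\div\bD=\div\bB=0$ in $\mathcal D'(G)$. This also excludes surface charges.

\begin{theorem}\label{thm:ill}
Assume \textup{(H)}. Let $3/2<s\le5/2$ and $\delta>0$.
\begin{enumerate}
\item There are a time $t_*\in(0,\delta)$ and a charge-free solution $u\in\bigcap_k\cG_k([0,t_*])$ of \eqref{P}, supported in $\{|x|\le\delta\}$, such that
\[
\|u(0)\|_{\cH^s(G)}\le\delta\qquad\text{and}\qquad\|u(t_*)\|_{\cH^s(G)}\ge1/\delta .
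\]
For small $t\ge0$, this solution coincides with a function $V$ which is supported in $\{|x|\le\delta\}$ and satisfies $BV=0$ and $\|V\|_{\cH^{s+1/2}(\R\times G)}\le\delta$.
\item There is a compatible and charge-free field $u_0$ with $\|u_0\|_{\cH^s(G)}\le\delta$, piecewise smooth away from the origin, such that \eqref{P} has no solution in $L^\infty((0,T),\cH^s(G))$ for any $T>0$.
\end{enumerate}
\end{theorem}

The function $V$ in (1) shows that the data tend to zero in the sense of Definition~\ref{def:cc} as $\delta\to0$. In particular, the failure at $s=5/2$ is not caused by the additional compatibility condition at half-integers.

\begin{proof}
I) We work with the flat interface in $\R^3$. Let $\kappa\in(0,1)$, and take $a$ from Proposition~\ref{prop:infl} with $\kappa^2$ in place of $\delta$. Let $\rho\in(0,1)$, and take $U$ and $Y$ from Lemma~\ref{lem:cor}. We will choose $\rho$ small depending on $a$, and then $\eps>0$ small depending on $a$ and $\rho$. Constants $C_a$ may depend on $a$, but not on $\rho$ or $\eps$.

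Since $\hat a(0)\in C_c^\infty(\cK)$, the field $Z=\partial_{x_1}^{-1}U(0)$ lies in $\ker\Lambda$ and in all spaces $\cH^k$. It is continuous across $\Sigma$, and $AU(0)=MZ$. Let $W=M(\vartheta Z)$ for a smooth cutoff $\vartheta$ at a sufficiently large scale. Then $W$ is piecewise smooth, compactly supported and divergence free on $\R^3$, and $\|W-AU(0)\|_{\cH^4}\le\rho$.

For a function $w$ we write $w^\sharp(t,x)=\eps^{-1}w(\eps t,\eps x)$. Let $\zeta_0$ be smooth, equal to $0$ near $(-\infty,0]$ and equal to $1$ near $[1,\infty)$. We define an approximate solution $v$ up to time $1$ and an auxiliary source $F$ by
\[
v^\sharp(t,x)=\zeta_0(t)\,(U+\eps Y)(\eps t,x-te_1),\qquad F(\eps t,\eps x)=\zeta_0'(t)\,W(x-te_1).
\]
Then $Bv=0$. Because of $\Lambda U=0$, Taylor expansion of $\theta$ gives in $L^2(\R^3)$
\[
\cN(v)(\eps t,\eps(\cdot+te_1))=
\begin{cases}
\zeta_0'(t)AU(0)+O(\eps),&0\le t\le1,\\
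\eps\big(A\partial_\tau U-\partial_{x_1}Q(U)+\Lambda Y\big)(\eps t)+O(\eps^2),&1\le t\le1/\eps.
\end{cases}
\]
For small $\eps$ we infer
\begin{equation}\label{res}
\|\cN(v)-F\|_{L^1((0,1),L^2)}\le C\rho\,\eps^{5/2},\qquad
\int|F|_4\,dt\le C_a\eps^{-3/2},\qquad\sup|v^\sharp|_4\le C_a .
\end{equation}
In particular, $v$ is bounded in space-time $\Lip$ by some $L-1$ independent of $\rho$ and $\eps$.

II) Let $\tilde u$ solve $\cN(\tilde u)=F$ and $B\tilde u=0$ with $\tilde u=0$ for $t\le0$. By Lemma~\ref{lem:cone}, $\tilde u(t)$ is supported in $\{|x|\le R\eps+t/\eta\}$, where $R$ is independent of $\eps$. For $t\le1$ we can thus regard $\tilde u$ as a solution in a fixed bounded smooth geometry which is flat in a large ball. Theorem~\ref{thm:SS} applies there for all $m$, since $F$ vanishes near $t=0$. So $\tilde u$ exists and is piecewise smooth. It is charge-free because $F$ is divergence free.

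As long as the space-time Lipschitz norm of $\tilde u$ is at most $L$, we apply Proposition~\ref{prop:est} with $m=4$. Part (1) is used on $\R^3$, where it follows directly from the energy identity since $B(\tilde u-v)=0$. By \eqref{res} and scaling,
\[
\sup_t\|(\tilde u-v)^\sharp\|_{L^2}\le C_a\rho,\qquad
\sup_t\|\partial_{t,x}^\alpha(\tilde u-v)^\sharp\|_{L^2}\le C_a\quad\text{for }|\alpha|=4 .
\]
Both functions vanish for $t\le0$, so we may interpolate on a time half-line. This gives
\begin{equation}\label{close}
\sup_t|(\tilde u-v)^\sharp|_3\le C_a\rho^{1/4}.
\end{equation}
For small $\rho$, Sobolev's embedding shows that $\|\tilde u\|_{\Lip}\le L-\frac12$ and $\|\tilde u\|_\infty\le C_a\eps$. By continuity and \eqref{bu}, $\tilde u$ exists on $[0,1]$, and \eqref{close} holds for $t\le1/\eps$.

III) Let $U_0(t,x)=U(0,x-te_1)$, and let $\zeta$ be as in the proof of Lemma~\ref{lem:reg}. Let $\vartheta_1(x)$ be a cutoff, independent of $\eps$ and bounded in $C^3$ by an absolute constant, which equals $1$ on the support of $\tilde u^\sharp(t)$ for $t\le5$. We set
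\[
V_1=\vartheta_1\big[\zeta\big((t-3)\langle D_y\rangle\big)U_0+\zeta(t-3)(\tilde u^\sharp-U_0)\big].
\]
Then $BV_1=0$. Since $\hat a(0)$ has compact support, $V_1=\tilde u^\sharp$ for $t$ near $3$. For integers $k\ge0$, Plancherel's theorem bounds the first term in the bracket by $C[a(0)]_{k-1/2}$ in $\cH^k(\R^4)$. By interpolation this also holds for $k=s+\frac12\le3$. For small $\eps$, the second term is at most $C_a\rho^{1/4}$ in $\cH^3(\R^4)$ by \eqref{close}. Choosing $\rho$ small, we arrive at
\[
\|V_1\|_{\cH^{s+1/2}(\R^4)}\le C\kappa^2,\qquad
\big\||D_y|^s\tilde u^\sharp(1/\eps)\big\|_{L^2(\R^3_+)}\ge c\kappa^{-2},
\]
with $C,c>0$ independent of $\kappa$.

Define $\lambda$ by $\eps\lambda^{s-3/2}=1/\kappa$, so that $\lambda\to\infty$ as $\eps\to0$. Put
\[
u(t,x)=\eps\,\tilde u^\sharp(3+\lambda t,\lambda x),\qquad V(t,x)=\eps V_1(3+\lambda t,\lambda x),\qquad t_*=\frac{1/\eps-3}{\lambda}.
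\]
The source $F$ vanishes after time $\eps$, and the system is invariant under space-time dilations. Hence $u$ solves the homogeneous problem on $[0,t_*]$. As $s\le5/2$, we have $t_*\le\kappa\lambda^{s-5/2}\le\kappa$. Scaling and the trace theorem give
\[
\|u(0)\|_{\cH^s}+\|V\|_{\cH^{s+1/2}}\le C\kappa,\qquad\|u(t_*)\|_{\cH^s}\ge c\kappa^{-3}.
\]
For small $\eps$, both $u$ and $V$ are supported in $\{|x|\le2\kappa/\eta\}$. Assertion (1) follows by taking $\kappa$ small.

IV) For $n\ge n_0$, let $u_n$, $V_n$ and $t_n$ be given by (1) with $2^{-5n}$ in place of $\delta$, translated to the centers $x_n=2^{-n}e_1\in\Sigma$. If $n_0$ is large, the ball $B(x_n,2^{-n-2})$ meets only the $n$-th support. The series $V=\sum_nV_n$ converges in $\cH^{s+1/2}(\R\times G)$, and $u_0=V(0)$ is charge-free with $\|u_0\|_{\cH^s}\le\delta$. We have $BV=0$. The traces in \eqref{V1} vanish away from the origin, and hence almost everywhere. So $u_0$ is compatible.

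Suppose that $u\in L^\infty((0,T),\cH^s(G))$ is a solution. Then $\partial_t\theta(u)\in L^\infty L^2$, and $\theta$ is bi-Lipschitz on $\mathcal U_\pm$. Thus $u$ is piecewise $H^1$ and continuous in time with values in $L^2$, and $\|u(t)\|_{\cH^s}\le C$ for every $t\in[0,T]$. For large $n$, Lemma~\ref{lem:cone} shows that $u(t_n)=u_n(t_n)$ on $B(x_n,2^{-n-3})$. So $u_n(t_n)$ is the product of $u(t_n)$ and a cutoff of $C^3$-norm $O(2^{3n})$. It follows that
\[
2^{5n}\le\|u_n(t_n)\|_{\cH^s}\le C2^{3n},
\]
which is false for large $n$. This proves (2).
\end{proof}

\begin{rem}
The theorem also covers a Kerr nonlinearity in an anisotropic medium under a static field. Let $G_-$ be the vacuum. In $G_+$, let $\bB=\mu\bH$ and $\bD=\eps_0\bE+|\bE|^2\bE$, where $\eps_0=\mu-\kappa^2\diag(1,3,1)$ for a small $\kappa>0$. Take $\phi\in C_c^\infty(G)$ with $\phi=\kappa x_2$ near the origin. Then $u_*=(\nabla\phi,0)$ is a stationary solution. Near the origin, $u-u_*$ solves a problem satisfying (H) with $\Phi_3=\kappa E_2|\bE|^2$ and $\gamma=\kappa$. Hence norm inflation and nonexistence occur arbitrarily close to $u_*$.
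\end{rem}

\end{document}
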